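\documentclass[preprint,eqsecnum,aps,amsmath,amssymb]{revtex4-2}
\begin{document}
\title{Maximum Mass of Ground-State and Excited Boson Stars with Repulsive Self-Interactions of Any Order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove upper and lower bounds on the maximum mass of spherical boson stars from the full Einstein--Klein--Gordon equations. The bounds agree up to a universal factor, for repulsive self-interactions of {\it any} order and strength and for {\it any} number $n$ of nodes. For large $n$ we obtain the exact leading term, $2.198\,n(\ln n)^{-1/3}M_p^2/m$, with the coefficient in closed form. The maximum mass therefore grows more slowly than linearly in $n$.
\end{abstract}
\maketitle

\section{Introduction}

A boson star is a standing wave of a complex scalar field bound by its own gravity \cite{kaup,ruffini} (see Refs.~\cite{jetzer,liebling} for reviews). We measure its mass in units of $M_p^2/m$, where $m$ is the boson mass and $M_p$ the Planck mass. Numerical integration gives the maximum masses of nodeless stars as
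\begin{equation}
M^{max}\approx0.633,\qquad M^{max}\approx0.22\,\Lambda^{1/2},
\label{known}
\end{equation}
for a free field \cite{kaup} and for a large quartic coupling $\Lambda=\lambda M_p^2/4\pi m^2$ \cite{colpi}, respectively.

Ho, Kim and Lee \cite{ho} estimated the maximum mass for polynomial interactions of any order. Their idea was that the central field is the one at which the interaction balances the mass term. Later work treated nonpolynomial potentials numerically \cite{schunck}, and obtained accurate coefficients for power laws in the fluid approximation \cite{chavanis,pitz}. Stars with $n$ nodes, which a self-interaction can make long lived \cite{sanchis}, have been computed for modest $n$ \cite{flp,hao}. There the maximum mass grows roughly linearly with $n$ \cite{flp,jetzer}. The closest rigorous result is the existence theorem of Bizo\'n and Wasserman for the free field \cite{bizon}. We know of no earlier proof that the maximum mass is finite, even in that case.

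In this paper we treat all these cases together, without approximating the field equations. Put $s=4\pi|\phi|^2/M_p^2$ and write the scalar equation as $\nabla^\mu\nabla_\mu\phi=m^2[1+F(s)]\phi$. We assume only that
\begin{equation}
F\in C^1[0,\infty),\quad F(0)=0,\quad F(s)/s\ \text{is nonnegative and nondecreasing}.
\label{class}
\end{equation}
This covers the free field and every polynomial or entire potential with nonnegative coefficients. Following the balance condition of Ref.~\cite{ho}, define
\begin{equation}
F(s_*)=1,\qquad \kappa=\max\{1,s_*^{-1/2}\},
\end{equation}
with $\kappa=1$ if $F\equiv0$. Let $M_n^{max}$ be the supremum of the masses of all regular, static, spherical stars with $n$ nodes. We show that such stars exist for every $n\ge0$ and that
\begin{equation}
c\,\kappa\le M_n^{max}\le5\kappa+25(2n+1).
\label{A}
\end{equation}
Here $c>0$ is universal, and one may take $c=1/25$ when $s_*\le1$. We then show that
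\begin{equation}
M_n^{max}=\left[\frac{3\pi(4-\pi)^{1/3}}{4a}+o(1)\right]\frac{n}{[\ln(n/\kappa)]^{1/3}}
\qquad(n/\kappa\to\infty),
\label{B}
\end{equation}
uniformly in $F$, where $-a=-1.01879\ldots$ is the largest zero of the derivative of the Airy function. The coefficient is approximately $2.198$. Using Eq.~(\ref{A}) for bounded $n/\kappa$ and Eq.~(\ref{B}) otherwise, we obtain
\begin{equation}
M_n^{max}\asymp\kappa+\frac{n}{[\ln(2+n/\kappa)]^{1/3}}.
\label{C}
\end{equation}
That is, the ratio of the two sides lies between positive constants which depend on neither $n$ nor $F$.

Section II proves existence and Eq.~(\ref{A}), and applies it to polynomial potentials. Section III proves Eq.~(\ref{B}). Section IV discusses the scope of the results.

\section{Analytic Bounds for Maximum Masses}

We start from the Lagrangian
\begin{equation}
{\cal L}=-\frac12g^{\mu\nu}\phi^*_{;\mu}\phi_{;\nu}-\frac{m^2M_p^2}{8\pi}\,[s+V(s)],\qquad V(s)=\int_0^sF .
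\end{equation}
By Eq.~(\ref{class}), $0\le V\le sF/2$, and $F(s)\le\kappa^2s$ whenever $\kappa^2s\le1$. We take
\[
ds^2=-B\,dt^2+w^{-2}dr^2+r^2d\Omega^2,\qquad
\phi=\frac{M_p}{\sqrt{4\pi}}\,\sigma(x)e^{-i\omega t},\qquad x=mr,
\]
and define
\[
w^2=1-\frac{2\mu}{x},\quad W=\frac{\omega^2}{m^2B},\quad h=W-1,\quad
\theta=\frac{W-1}{W+1},\quad \alpha=\frac{x^2}{\sqrt W}.
\]
A prime denotes $d/dx$. A dot denotes $w\,d/dx$, the derivative along the proper distance $l$. The functions $F$ and $V$ are evaluated at $\sigma^2$. The scaled density and radial pressure are
\begin{equation}
\rho=\dot\sigma^2+(W+1)\sigma^2+V,\qquad p=\dot\sigma^2+h\sigma^2-V,
\end{equation}
and the field equations \cite{colpi,ho} become
\begin{gather}
2\mu'=x^2\rho,\qquad -x(\ln W)'=\frac{2\mu/x+x^2p}{w^2}\equiv\frac{2v}{w},\label{ein}\\
\ddot\sigma+D\dot\sigma+(h-F)\sigma=0,\qquad D=\frac{\dot\alpha}{\alpha}=\frac{2w+v}{x}.\label{kg}
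\end{gather}
Differentiation gives
\begin{gather}
xp'=-4\dot\sigma^2-\frac vw(\rho+p),\label{dp}\\
x\dot w=wv-\frac{x^2}{2}(\rho+p),\qquad
x\dot v=-v(w+v)+x^2[(2W-1)\sigma^2-V].\label{dwv}
\end{gather}
At the center $\mu=\sigma'=0$, $\sigma=\sigma_0>0$ and $W=W_0=1+h_0>0$. A {\it star} is a solution on $[0,\infty)$ with $w>0$, $\sigma\to0$, $B\to1$ and finite mass $M=\mu(\infty)$. Below, $C$ and $c$ denote positive constants, which are universal unless a dependence is stated.

\medskip
{\it Pressure and compactness.}
Every star has $p>0$. Indeed, $p'<0$ at any zero $x>0$ of $p$, so otherwise $p<0$ on a half-line. On that half-line Eq.~(\ref{dp}) gives $(x^3p)'<0$ whenever $x^3p\ge-2\mu$. Thus $x^3p$ stays below a negative constant, and $\rho\ge|p|$ makes the mass infinite.

We therefore follow any solution with $p(0)>0$ only on the maximal interval $[0,X)$ where it exists and $p>0$, and call this an {\it orbit}. Stars are orbits with $X=\infty$. On an orbit, $p$ and $W$ decrease and $W_0>1$. Since $\rho\ge p$, we have $2\mu\ge x^3p/3$.

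The compactness is controlled by an argument of Buchdahl type (cf.\ Ref.~\cite{andreasson}). From Eq.~(\ref{dwv}),
\[
x(\dot v+2\dot w)=v(w-v)-x^2(\sigma^2+V+2\dot\sigma^2).
\]
If $v+2w\ge3$, then $v\ge w$ and the right side is not positive. As $v+2w=2$ at the center, it never exceeds $3$. Hence $1-w^2\le2wv\le6w-4w^2$, which forces $w\ge1/6$. Altogether,
\begin{equation}
w\ge\frac16,\quad 0<D\le\frac3x,\quad x^2p\le\frac{6\mu}x,\quad
\frac{2\mu}{x^2}\le-(\ln W)'\le\frac{288\mu}{x^2}.
\label{apriori}
\end{equation}

If $X<\infty$, these bounds control the metric, $\int_0^Xx^2\dot\sigma^2dx\le X$ controls $\sigma$, and $p\le p(0)$ controls $\dot\sigma$. The solution then extends beyond $X$, with $p(X)=0$, $p'(X)<0$ and $\sigma(X)\ne0$.

\medskip
{\it The scalar field.}
Equation (\ref{kg}) reads $d(\alpha\dot\sigma)/dl=\alpha(F-h)\sigma$. Since $h$ decreases and $F$ is monotone, $|\sigma|$ increases from any point onward at which $\sigma\ne0$, $\sigma\dot\sigma\ge0$ and $F>h$. Such an orbit has no further zero, and $X<\infty$ because $2\mu<x$. Consequently
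\begin{equation}
X=\infty,\quad\sigma\neq0,\quad\sigma\dot\sigma\ge0\quad\Longrightarrow\quad F\le h.
\label{run}
\end{equation}

The function $u=-\dot\sigma/\sigma$ satisfies
\begin{equation}
\dot u=u^2-Du+h-F.
\label{ric}
\end{equation}
Where $u\ge0$ we have $\dot u\le u^2+h$. Between two zeros $\xi_1<\xi_2$ of $\sigma$, $u$ must run from $0$ to $\infty$. Since $dl\le6\,dx$,
\begin{equation}
\xi_2-\xi_1\ge\frac{\pi}{12\sqrt{h(\xi_1)}}.
\label{space}
\end{equation}
The same inequality gives $\sigma\ge\sigma_0\cos(\sqrt{h_0}\,l)\ge\sigma_0/2$ for $x\le1/(6\sqrt{h_0})$. If $\sigma_0^2\ge432h_0$, the condition $2\mu<x$ ends the orbit within this range, before any zero. Stars thus obey both $\sigma_0^2<432h_0$ and $F(\sigma_0^2)\le h_0$, whence
\begin{equation}
\kappa^2\sigma_0^2\le432\,W_0.
\label{amp}
\end{equation}

We also need a converse of Eq.~(\ref{space}). If an orbit has at most $n$ zeros in $[0,x]$ and $h(x)>0$, we claim that
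\begin{equation}
x\le\frac{5(2n+1)}{\sqrt{W\theta}}+\left(\frac{6\kappa^2\mu}{h}\right)^{1/3},
\label{sturm}
\end{equation}
with all functions evaluated at $x$. Let $E$ be the subset of $[0,x]$ where $\kappa^2\sigma^2<\theta(x)$. Outside $E$ we have $\rho\ge h(x)/\kappa^2$. The measure $\Delta$ of the complement therefore satisfies $2\mu\ge h\Delta^3/3\kappa^2$, which gives the second term.

On $E$ we have $h-F\ge K^2$, where $K^2=h(x)-\theta(x)=W(x)\theta(x)$. Every critical point of $\sigma$ in $E$, including the center, is then a strict maximum of $|\sigma|$. From any point of $E$ one can follow decreasing $|\sigma|$, within $E$, to a zero or to $x$. So $E$ is a union of at most $2n+1$ intervals on which $|\sigma|$ is monotone.

On an interval with $u<0$, Eq.~(\ref{ric}) gives $u'\ge u^2+K^2$, and the length is at most $\pi/2K$. On an interval with $u>0$, let $\xi$ be the coordinate distance from any interior point. Then $wu'\ge u^2+K^2-3u/\xi$ for $\xi>0$. The function $\bar u=6K^2\xi/(24-K^2\xi^2)$ satisfies $0<\bar u'<\bar u^2+K^2-3\bar u/\xi$, so $u$ stays above it. The length is thus at most $\sqrt{24}/K<5/K$, and Eq.~(\ref{sturm}) follows.

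\medskip
{\it The upper bound.}
Consider an orbit with $X=\infty$ and $n<\infty$ zeros. If $h$ were positive everywhere, Eq.~(\ref{apriori}) would give $h\ge\ln W\ge2\mu/x$. Since $W\theta\ge h/2$, Eq.~(\ref{sturm}) would then give $x=O(\sqrt x)$, which is absurd. Hence $h$ vanishes at a turning point $x_t$. By Eq.~(\ref{run}), all zeros lie below $x_t$, and $|\sigma|$ decreases beyond it.

We use the combination $Q=\mu^2+x^4p$, familiar from the integral theorems for Newtonian stars \cite{chandra}. Equation (\ref{dp}) and $v/w\ge\mu/x$ give
\begin{equation}
Q'\le4x^3(p-\dot\sigma^2)\le4x^3h\sigma^2\le8x\max(\theta,0)\,\mu'.
\label{Q}
\end{equation}
So $Q$ does not increase beyond $x_t$, and $M$ is finite. It follows that $\sigma\to0$ and that $W$ has a limit $\omega^2/m^2\in(0,1)$. The orbit is therefore a star.

Let $Z$ be the maximum of $x\theta$, attained at $x_m$. Integration of Eq.~(\ref{Q}) gives $M^2\le8ZM$. At $x_m$ we also have $\theta=-x\theta'\le144\mu/x$. Thus
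\begin{equation}
\frac{Z}{144}\le\mu(x_m)\le M\le8Z.
\label{MZ}
\end{equation}
Now multiply Eq.~(\ref{sturm}) at $x_m$ by $\theta$. Using $2\mu<x$, $\theta^2/h\le1/8$ and $\theta/W\le(\sqrt2-1)^2$, we get
\[
Z\le5(\sqrt2-1)(2n+1)+(3\kappa^2Z/8)^{1/3}.
\]
The last term is at most $(Z+2\sqrt{3/8}\,\kappa)/3$. Hence
\[
M\le60(\sqrt2-1)(2n+1)+\sqrt{24}\,\kappa,
\]
which implies the upper bound in Eq.~(\ref{A}).

\medskip
{\it Existence.}
We show that a star with exactly $n$ nodes exists for every $W_0>1$. We shoot in $\sigma_0$ as in Ref.~\cite{bizon}. Stopping at $p=0$ makes an analysis of singular solutions unnecessary.

Local solutions exist and depend continuously on the data, by the contraction argument of Ref.~\cite{bizon}, Proposition 3.1, which a $C^1$ term $F$ does not affect. The values of $\sigma_0$ with $p(0)>0$ form an interval starting at $0$. Let $\nu(\sigma_0)$ be the number of zeros of the orbit. Zeros are simple, so $\nu$ is lower semicontinuous, and it is locally constant where $X<\infty$.

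As $\sigma_0\to0$, $\sigma/\sigma_0$ tends to $\sin(\sqrt{h_0}x)/(\sqrt{h_0}x)$ and $p/\sigma_0^2$ to a positive function, locally uniformly. Thus $\nu\to\infty$. On the other hand, some orbit has $\nu=0$: take $h_0<F(\sigma_0^2)<2h_0$ if $F\not\equiv0$, and $\sigma_0^2\ge432h_0$ if $F\equiv0$.

Let $\sigma_n=\inf\{\sigma_0:\nu(\sigma_0)\le n\}>0$. Then $\nu(\sigma_n)\le n$, while $\nu\ge n+1$ for all smaller $\sigma_0$. So this orbit has $X=\infty$ and is a star. Fix a radius beyond its turning point. Nearby orbits reach that radius with $h<0$ and with $\nu(\sigma_n)$ zeros. By the argument preceding Eq.~(\ref{run}), they can acquire at most one more zero. Therefore $\nu(\sigma_n)=n$.

\medskip
{\it The lower bound.}
Fix $W_0$ and let constants depend on it. For a star, define $x_1$ by $h(x_1)=h_0/2$. Equation (\ref{run}) applies at the maximum of $\sigma^2$ on $[0,x_1]$. At that point $F\le h_0$ and $h\sigma^2/2\le p\le h_0\sigma_0^2$.

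With Eq.~(\ref{amp}) this gives $\rho\le C\kappa^{-2}$ on $[0,x_1]$. Hence $\mu(\xi)\le\min\{\mu(x),C\xi^3/\kappa^2\}$ for $\xi\le x\le x_1$, and Eq.~(\ref{apriori}) yields
\begin{equation}
\ln\frac{W_0}{W(x)}\le C\left(\frac{\mu(x)}\kappa\right)^{2/3}\quad(x\le x_1),
\qquad\text{so that}\quad\mu(x_1)\ge c\kappa.
\label{core}
\end{equation}
Taking $W_0=2$ proves the lower bound in Eq.~(\ref{A}).

To obtain the explicit constant, let $s_*\le1$ and $W_0=2$. Equation (\ref{run}) gives $\sigma^2\le s_*$ everywhere, so $\rho=p+2\sigma^2+2V\le4s_*$. Thus $2\mu/x\le\min\{4s_*x^2/3,\,2M/x\}$. The largest value $q$ of the right side satisfies $q^3=16s_*M^2/3$. If $q<1$, then $p\le\rho$ and $\int_0^\infty(\ln w^2)'dx=0$ give
\[
\ln2\le\int_0^\infty\frac{2\mu/x^2+x\rho}{w^2}\,dx=\int_0^\infty\frac{4\mu\,dx}{x^2w^2}\le-3\ln(1-q).
\]
In every case $q\ge1-2^{-1/3}$, and so $M>\kappa/25$.

\medskip
{\it Polynomial potentials.}
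Take the interaction $\sum_{k\ge1}\lambda_{(2k+2)}|\phi|^{2k+2}/[(2k+2)M_p^{2k-2}]$ with nonnegative couplings. Then
\[
F=\sum_k\Lambda_ks^k,\qquad\Lambda_k=\frac{\lambda_{(2k+2)}M_p^2}{(4\pi)^km^2}.
\]
Comparison with a geometric series shows that $1/s_*$ lies between $\max_k\Lambda_k^{1/k}$ and twice that number. In physical units, with $M_{ch}=M_p^3/m^2$, we conclude that
\begin{equation}
M_0^{max}\asymp\max\left\{\frac m{M_p},\ \max_k\,\lambda_{(2k+2)}^{1/2k}\left(\frac m{M_p}\right)^{1-1/k}\right\}M_{ch},
\label{poly}
\end{equation}
with constants independent of the couplings and of the degree.

This proves the quartic and sixth order estimates of Ref.~\cite{ho}. It also corrects the expanded general formula, Eq.~(2.18), of that paper. For an eighth order potential with $\lambda_{(4)}=0$ and $\lambda_{(6)}=\lambda_{(8)}=1$, that formula gives at least $(m/M_p)^{1/3}M_{ch}$. The true order is $(m/M_p)^{1/2}M_{ch}$.

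\section{Asymptotic Analysis for Maximum Masses}

In this section we prove Eq.~(\ref{B}). We first construct an almost conserved quantity $J$. The outer part of the star then determines $M/n$ in terms of $J$, and the inner part determines how large $J$ can be.

\medskip
{\it An adiabatic invariant.}
For $x<x_t$ define the local velocity and the WKB action by
\[
y=\sqrt{h/W},\qquad J=\frac{\alpha p}{\sqrt h}=\frac{x^2p}{Wy}.
\]
Note that $\theta\le y^2\le2\theta$. Equation (\ref{ein}) gives
\begin{equation}
-xy'=\frac{2\mu/x+JWy}{2yWw^2}\ge\frac J2.
\label{dy}
\end{equation}
At any such point where $\kappa^2\sigma^2\le\theta$, we have $F\le h/2$, and therefore
\begin{equation}
\dot\sigma^2+h\sigma^2\le2p,\qquad\rho\le4p/\theta.
\label{well}
\end{equation}

Suppose that a star satisfies
\begin{equation}
x\theta\ge\delta(\kappa+\mu)\quad\text{on }[x_a,x_b],\qquad x_b\ge2x_a,
\label{hyp}
\end{equation}
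and that $\varepsilon=(\kappa/x_a)^{1/2}$ is small enough in terms of $\delta$. We claim that $\kappa^2\sigma^2<\theta$ on this interval and that, with constants depending only on $\delta$,
\begin{gather}
J(x)=[1+O(\varepsilon)]\,J(x_a),\label{adJ}\\
2\mu(\xi_2)-2\mu(\xi_1)=[1+O(\varepsilon)]\,J(x_a)\int_{\xi_1}^{\xi_2}\frac Wy\,dx,\label{adM}\\
\#\{\text{zeros in }[\xi_1,\xi_2]\}=\frac{1+O(\varepsilon)}\pi\int_{\xi_1}^{\xi_2}\frac{\sqrt h}{w}\,dx+O(1),\label{adN}
\end{gather}
whenever $x_a\le\xi_1\le\xi_2/2\le x_b/2$.

First, $\kappa^2\sigma^2\le\theta$ somewhere on $[x_a,2x_a]$, since otherwise $\mu(2x_a)\ge\delta x_a^2/\kappa>x_a$. Wherever this inequality holds, Eqs.~(\ref{apriori}), (\ref{well}) and (\ref{hyp}) give $\sigma^2\le6/(\delta x^2)$. This improves it to $\kappa^2\sigma^2\le6\delta^{-2}\theta\kappa/x<\theta$. By continuity it holds on the whole interval, where we now have
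\begin{equation}
\frac Fh\le\frac{C\kappa}x,\qquad x^2\rho+\frac vh+\frac{x|h'|}h\le C,\qquad
\frac1{x\sqrt h}\le\frac C{\sqrt{\kappa x}}\le C\varepsilon.
\label{small}
\end{equation}

Next put
\[
\Pi=\alpha\sigma\dot\sigma,\qquad\beta=D+\frac{\dot h}{2h}=\frac{2w-v/h}x,\qquad\gamma=\frac\beta{\sqrt h}.
\]
Then $|\Pi|\le J$ and $|\gamma|\le C\varepsilon$. The field equations give $\dot p=-2D\dot\sigma^2+\dot h\sigma^2$ and $\dot\Pi=\alpha[\dot\sigma^2-(h-F)\sigma^2]$. These combine into the exact identity
\begin{equation}
\frac{d}{dl}(J+\gamma\Pi)=\dot\gamma\,\Pi+\frac\alpha{\sqrt h}\left[\beta F\sigma^2-(2D-\beta)V\right].
\end{equation}
The last term is bounded in magnitude by $C\kappa J/x^2$. Equations (\ref{dwv}), (\ref{hyp}) and (\ref{small}) give
\[
|\gamma'|\le\frac C{x^2\sqrt h}\left(1+\frac{x^2\rho}h\right)
\le\frac C{\kappa^{1/2}x^{3/2}}+\frac{C\mu'}{x_a^{1/2}(\kappa+\mu)^{3/2}},
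\]
whose integral is $O(\varepsilon)$. The total variation of $\ln(J+\gamma\Pi)$ is thus $O(\varepsilon)$, which proves Eq.~(\ref{adJ}).

Using the formula for $\dot\Pi$ to eliminate $2\sigma^2$ from $\rho=p+2\sigma^2+2V$, we find
\[
2\mu'=[1+O(\varepsilon^2)]\frac{JW}y-f\,\Pi',\qquad f=\frac{w\sqrt W}h .
\]
Here $f+x|f'|\le C\varepsilon xW/y$, and $x[\ln(W/y)]'$ is bounded. After an integration by parts, the contribution of $f\Pi'$, boundary terms included, is $O(\varepsilon)$ times the main term. This proves Eq.~(\ref{adM}).

Finally, the Pr\"ufer angle defined by $\tan\varphi=u/\sqrt h$ obeys
\[
\dot\varphi=\sqrt h-\beta\sin\varphi\cos\varphi-\frac F{\sqrt h}\cos^2\varphi=[1+O(\varepsilon)]\sqrt h,
\]
which proves Eq.~(\ref{adN}).

\medskip
{\it Scales of a heavy star.}
Consider any sequence of stars with $M/\kappa\to\infty$. The function $F$ may vary along the sequence. For $x\le x_t/2$, Eq.~(\ref{apriori}) gives $\ln W\ge\mu/x$. Since $\theta=\tanh(\frac12\ln W)$,
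\begin{equation}
\mu\le3x\theta\qquad(x\le x_t/2).
\label{half}
\end{equation}
Together with Eq.~(\ref{MZ}) on $[x_m/2,x_m]$, this gives $\mu\le16x\theta$ on $[0,x_m]$. For $\xi\le x\le x_m$, the bound $|\theta'|\le144\mu/x^2$ then implies
\[
\xi\theta(\xi)\le x\theta(x)+144\mu(x)\le Cx\theta(x).
\]

Choose numbers $b\to\infty$ with $\ln b=o(\ln(M/\kappa))$, and let $x_a$ be the first radius where $x\theta=b\kappa$. Then Eq.~(\ref{hyp}) holds on $[x_a,x_m]$ with a universal $\delta$, and
\begin{equation}
\varepsilon\to0,\qquad\mu(x_a)=o(M),\qquad
\ln\frac{x_m}{x_a}\ge\ln\frac Z{b\kappa}=[1-o(1)]\ln\frac M\kappa.
\label{range}
\end{equation}
Write $j=J(x_a)$ and $y_m=y(x_m)$. Equations (\ref{dy}) and (\ref{adJ}) give $j\ln(x_m/x_a)\le2+o(1)$, so $j\to0$.

By Eq.~(\ref{MZ}), $M\asymp x_my_m^2$. Equation (\ref{adM}) on $[x_m/2,x_m]$ gives $M\ge cjx_m/y_m$, so $j\le Cy_m^3$.

For the converse, fix $\eta>0$. We have $\mu(\eta M)\le\eta M$, and $\ln W\le288/\eta$ for $x\ge\eta M$. Equation (\ref{well}) gives $x^2\rho\le8JW/y$ on $[x_a,x_m]$, so
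\begin{equation}
\mu(x)\le\mu(x_a)+\eta M+C_\eta\,jx/y_m\qquad(x\le x_m).
\label{inner}
\end{equation}
Taking $x=x_m$ and a small fixed $\eta$, and using Eq.~(\ref{MZ}), we get $y_m^3\le Cj$. Thus
\begin{equation}
y_m\asymp j^{1/3}\to0,\qquad M\asymp j^{2/3}x_m.
\label{scales}
\end{equation}

\medskip
{\it The outer region.}
Set
\[
x=x_mz,\qquad h=j^{2/3}H(z),\qquad2\mu=j^{2/3}x_m\tau(z).
\]
The functions $\tau$ are monotone and bounded, and $\tau(1)\asymp H(1)\asymp1$. On compact subsets of $z>0$ we have $W,w\to1$ and $-dH/dz\asymp\tau/z^2$. Along a subsequence, $H$ converges locally uniformly and $\tau$ pointwise. We use the same letters for the limits.

Let $(0,R)$ be the set where $H>0$, so that $R>1$. For each $z\in(1,R)$, Eq.~(\ref{hyp}) holds on $[x_a,x_mz]$ with some fixed $\delta$. On compact subsets of $(0,R)$ we thus have $x^2p=O(j^{4/3})$. Equations (\ref{ein}), (\ref{adM}) and (\ref{inner}) become
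\begin{equation}
\frac{dH}{dz}=-\frac\tau{z^2},\qquad\frac{d\tau}{dz}=\frac1{\sqrt H},\qquad\tau(0+)=0.
\label{limit}
\end{equation}
As $\tau$ is bounded, $R$ is finite. As $H$ decreases strictly through $R$, $x_t/x_m\to R$.

No mass is lost at the edge. Indeed, for $x<x_t$, Eq.~(\ref{Q}) gives
\[
\mu^2\le M^2\le\mu^2+x^4p+8Mx_t\theta .
\]
In units of $j^{4/3}x_m^2$, the last two terms tend to $z^2\sqrt H$ and $O(H)$, and both vanish as $z\to R$. Put $\tau_R=\tau(R-)$. Since $j^{1/3}x_m\to\infty$, this and Eq.~(\ref{adN}) give
\begin{equation}
\frac{2M}{j^{2/3}x_m}\to\tau_R,\qquad
\liminf\frac{\pi n}{j^{1/3}x_m}\ge\int_0^R\sqrt H\,dz.
\label{Mn}
\end{equation}

If $W_0$ is bounded, the second ratio converges to the integral. In that case $h\le C\min\{1,M/x\}$. Applying Eq.~(\ref{space}) on $[0,1]$ and on dyadic intervals, we find at most $C\sqrt{Mx}\le C\sqrt z\,j^{1/3}x_m$ zeros below $x=x_mz$. There are at most $1+Cx_t\sqrt{h(x)}$ zeros above it. These contributions are negligible as $z\to0$ and $z\to R$, respectively.

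Equations (\ref{limit}) are those of Agekyan's Newtonian cluster of radial orbits with a single energy \cite{agekyan}. They reduce to a known solvable Abel equation \cite{polyanin}, and we include the solution for completeness. Put
\[
Y=\sqrt H,\qquad P=\tau/z,\qquad\zeta=P-H .
\]
Since $H$ decreases, $P\le1/Y$. Hence $H$ grows at most logarithmically as $z\to0$. It does diverge, because a bounded $H$ would keep $P=-z\,dH/dz$ above a positive constant. So $\zeta\to-\infty$ at the center, and Eq.~(\ref{limit}) gives
\[
z\frac{d\zeta}{dz}=\frac1Y,\qquad\frac{dY}{d\zeta}=-\frac{\zeta+Y^2}2 .
\]
The function $\psi=\exp(\frac12\int Y\,d\zeta)$ satisfies $d^2\psi/d\zeta^2=-\zeta\psi/4$. It is positive and increasing, hence bounded as $\zeta\to-\infty$. Therefore $\psi\propto{\rm Ai}(-4^{-1/3}\zeta)$. The edge $Y=0$ is the first zero of its derivative, so $\tau_R/R=4^{1/3}a$.

Equation (\ref{limit}) also gives
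\[
\frac d{dz}\left(4zY-\tau H+\frac{\tau^2}z\right)=3Y,
\]
and the bracket vanishes at $z=0$. Thus $\int_0^RY\,dz=\tau_R^2/3R=4^{1/3}a\tau_R/3$. Inserting this in Eq.~(\ref{Mn}), we obtain
\begin{equation}
M\le\left[\frac{3\pi}{2^{5/3}a}+o(1)\right]nj^{1/3},
\quad\text{with equality if $W_0$ is bounded.}
\label{outer}
\end{equation}
The constant does not depend on the subsequence, so this holds along the whole sequence.

\medskip
{\it The inner region and the upper bound.}
Define $I(y)=2(y-\arctan y)$, so that $I(1)=(4-\pi)/2$. Equation (\ref{dy}) takes the form
\begin{equation}
-x\frac{dI}{dx}=\frac{2\mu y/(xW)+Jy^2}{(1+y^2)\,w^2}.
\label{dI}
\end{equation}
Let a bar denote the average over $[0,x]$. On $[2x_a,x_m]$, Eq.~(\ref{adM}), the monotonicity of $W$ and the Schwarz inequality give
\[
2\mu\ge[1-o(1)]\,jW\,\frac{(x-x_a)^2}{x\bar y}.
\]
Since $y\le\bar y$, it follows that
\[
-x\frac{dI}{dx}\ge[1-o(1)]\,j\left(\frac y{\bar y}-\frac{2x_a}x\right),
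\qquad\frac y{\bar y}=1+x(\ln\bar y)'.
\]
We integrate in $\ln x$, using $y_m\le\bar y\le1$ and $j\ln y_m\to0$. The result is
\begin{equation}
j\ln(x_m/x_a)\le I(1)+o(1).
\label{jup}
\end{equation}

Now let $n/\kappa\to\infty$ and put $L=\ln(n/\kappa)$. The coefficient in Eq.~(\ref{B}) exceeds $1$, so for the upper bound we need only consider stars with $M\ge nL^{-1/3}$. These have $M/\kappa\to\infty$ and $\ln(M/\kappa)\ge[1-o(1)]L$. Equations (\ref{range}) and (\ref{jup}) give $jL\le I(1)+o(1)$. Since
\[
\frac{3\pi}{2^{5/3}a}\,I(1)^{1/3}=\frac{3\pi(4-\pi)^{1/3}}{4a},
\]
Eq.~(\ref{outer}) proves the upper bound in Eq.~(\ref{B}).

\medskip
{\it Stars approaching the bound.}
Fix $W_0>1$, let constants depend on it, and put $y_0=\sqrt{h_0/W_0}$. Take the $n$-node stars constructed in Sec.~II, with $n/\kappa\to\infty$. We first show that their cores are light.

Equation (\ref{space}) gives $x_t\ge c(n-1)$, so $x_t/\kappa\to\infty$. Equations (\ref{core}) and (\ref{half}), applied on either side of $x_1$, show that Eq.~(\ref{hyp}) holds on $[\kappa,x_t/2]$ with a fixed $\delta$. For any large fixed $T$ we may therefore use Eq.~(\ref{adJ}) on $[T\kappa,x_t/2]$. Equation (\ref{dy}) then forces $J(T\kappa)\to0$, that is, $\kappa^2p(T\kappa)\to0$.

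We continue inward from $T\kappa$, where $\theta\ge\delta/T$. As long as $\kappa^2\sigma^2\le\theta$, Eqs.~(\ref{dp}) and (\ref{well}) give $\rho\le C_Tp$ and $-xp'\le C_Tp$. Thus
\[
\kappa^2\rho(x)\le C_T(T\kappa/x)^{C_T}\kappa^2p(T\kappa).
\]
For each $\eta>0$ the right side tends to zero uniformly on $[\eta\kappa,T\kappa]$. So the condition $\kappa^2\sigma^2\le\theta$ eventually holds on all of this interval. Since $\mu(\eta\kappa)\le\eta\kappa$, we conclude that $\mu(T\kappa)=o(\kappa)$.

By a diagonal argument this remains true when $T\to\infty$ slowly enough. Equation (\ref{core}) then gives $T\kappa<x_1$ and $W(T\kappa)\to W_0$. Hence $Z\ge cT\kappa$ and $M/\kappa\to\infty$, and the preceding analysis applies. Choosing $b\le\sqrt T$, we have $\kappa\le x_a\le T\kappa/2$, so that
\[
\mu(x_a)/x_a\to0,\qquad y(2x_a)\to y_0 .
\]

On $[2x_a,x_m]$, Eq.~(\ref{adM}) gives $2\mu\le2\mu(x_a)+[1+o(1)]\,jx\bar W/y$. By Eq.~(\ref{scales}), $w\to1$ uniformly there. Using $\bar W/W\le1+\bar W-W=1-x\bar W'$ in Eq.~(\ref{dI}), we get
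\[
-x\frac{dI}{dx}\le\frac{C\mu(x_a)}x+[1+o(1)]\,j\,(1-x\bar W').
\]
Integration yields $j\ln(x_m/x_a)\ge I(y_0)-o(1)$.

Equations (\ref{scales}) and (\ref{outer}) give $x_m\le Cnj^{-1/3}$. As $x_a\ge\kappa$ and $j\ln j\to0$, it follows that $jL\ge I(y_0)-o(1)$. The equality case of Eq.~(\ref{outer}) now gives
\begin{equation}
\liminf\frac{M_n^{max}L^{1/3}}n\ge\frac{3\pi}{2^{5/3}a}\,I(y_0)^{1/3}.
\end{equation}
Letting $W_0\to\infty$, so that $y_0\to1$, completes the proof of Eq.~(\ref{B}). The convergence is uniform in $F$, because $F$ was allowed to vary along every sequence.

\section{Summary and Discussions}

We have determined the maximum mass of spherical boson stars up to a universal factor, for every node number and every interaction satisfying Eq.~(\ref{class}). The potential enters Eq.~(\ref{C}) only through $\kappa$. For ground states this turns the balance argument of Ref.~\cite{ho} into a theorem and gives the corrected formula (\ref{poly}). For $n\gg\kappa$ we have found the exact leading term, whose coefficient is the same for all these potentials.

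The logarithm has a simple origin. A highly excited star behaves like a cloud of particles on radial orbits, with a density close to $x^{-2}$. Each decade in radius uses up a fixed part of the finite range of $I(y)$. A star that spans more decades must therefore be less compact, and $M_n^{max}/n\to0$ for every fixed potential.

The outer solution can be compared with published numerical work. For bounded $W_0$, the relations of Sec.~III give
\[
\frac M{x_t}\simeq\frac{8a^3}{9\pi^2}\frac{M^2}{n^2}\approx0.0952\,\frac{M^2}{n^2}.
\]
In Newtonian terms the left side is the binding energy of a boson per unit mass. The coefficient is close to the value $0.096$ fitted to the Schr\"odinger--Newton spectrum in Ref.~\cite{bernstein}.

Three limitations should be noted. The constants in Eq.~(\ref{A}) are not sharp, and they do not replace numerical values such as Eq.~(\ref{known}) for a given potential. Equation (\ref{B}) requires $\ln(n/\kappa)$ to be large, so it does not conflict with the nearly linear growth seen at modest $n$. Finally, our supremum runs over all equilibria. The upper bounds therefore apply to stable stars, but we have not shown that the stars giving the lower bounds are stable.

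\end{document}
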